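\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\lot}{l.o.t.}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dv}{div}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Unique continuation and smooth global attractors for von Karman evolutions with nonlinear damping\\ localized near the boundary}
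\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Geredeli, Lasiecka and Webster obtained a smooth, finite dimensional global attractor for von Karman plates damped in a boundary collar. They assumed a unique continuation property, which they could verify only for damping active almost everywhere. We prove this property under explicit conditions on the transverse load. For clamped and hinged plates these include every real analytic load on every smooth domain and, when the boundary is analytic, every load with a nonzero resultant force or moment. For free plates they include a residual set of loads. For clamped and hinged star-shaped plates without straight edges, and for the free disk, we obtain the global attractor for \emph{every} load. Smoothness and finite dimension are proved without unique continuation, and part of a clamped edge may be left undamped.
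\vskip.3cm
\noindent Key terms: von Karman plates, unique continuation, global attractors, localized damping, nonlinear damping, analyticity in time
\end{abstract}

\section{Introduction}

This paper concerns a von Karman plate that is subject to nonlinear friction only near its edge. Geredeli, Lasiecka and Webster \cite{GLW} showed that friction in a full boundary collar drives each bounded set of finite energy states to a compact set. To pass from these local attractors to a global one, and to prove smoothness and finite dimension, they assumed that a motion which is at rest in the damped region is at rest everywhere. They left this unique continuation property open for every plate with an undamped interior region.

We prove the property for large and explicit classes of loads. On star-shaped plates we show how to obtain the global attractor without it.

\subsection{Model and Energies}

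Let $\Omega\subset\R^2$ be a bounded connected domain with $C^\infty$ boundary $\Gamma$, outer normal $\nu$ and curvature $\kappa$ (positive on convex arcs). We write $\|\cdot\|_s$ for the norm of $H^s(\Omega)$, and $\|\cdot\|$, $(\cdot,\cdot)$ for the norm and product of $L_2(\Omega)$. The displacement $u$ satisfies
\begin{equation}\label{plate}
u_{tt}+\Delta^2u+d(x)g(u_t)=f_V(u)+p,\qquad f_V(u)=[v(u)+F_0,u].
\end{equation}
Here $[u,w]=u_{x_1x_1}w_{x_2x_2}+u_{x_2x_2}w_{x_1x_1}-2u_{x_1x_2}w_{x_1x_2}$. The function $v(u,w)\in H^2_0(\Omega)$ solves $\Delta^2v=-[u,w]$, and $v(u)=v(u,u)$ is the Airy stress function.

The boundary conditions of \cite{GLW} are specified by a space $V$ and a form $a$. We denote the clamped part of the boundary by $\Gamma_0$ and the free part by $\Gamma_1$.
\begin{enumerate}
\item Clamped, \textbf{(C)}: $V=H^2_0(\Omega)$, $a(u,\phi)=(\Delta u,\Delta\phi)$, $\Gamma_0=\Gamma$, $\Gamma_1=\emptyset$.
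\item Hinged, \textbf{(H)}: $V=(H^2\cap H^1_0)(\Omega)$, the same form $a$, and $\Gamma_0=\Gamma_1=\emptyset$.
\item Free, \textbf{(F)}: $\Gamma$ is the disjoint union of closed sets $\Gamma_0$ (possibly empty) and $\Gamma_1$. The space $V$ consists of the $u\in H^2(\Omega)$ with $u=\partial_\nu u=0$ on $\Gamma_0$, and
\[
a(u,\phi)=\int_\Omega\big(\mu\,\Delta u\Delta\phi+(1-\mu)D^2u:D^2\phi\big)+\mu_1\int_{\Gamma_1}u\phi,\qquad 0<\mu<1,\quad\mu_1\ge0 .
\]
The free edge also carries a cubic spring of stiffness $\beta>0$.
\end{enumerate}
In all cases the state space is $\cH=V\times L_2(\Omega)$, and \eqref{plate} means that
\begin{equation}\label{weak}
(u_{tt},\phi)+a(u,\phi)+\beta\int_{\Gamma_1}u^3\phi+(d\,g(u_t),\phi)=(f_V(u)+p,\phi),\qquad\phi\in V .
\end{equation}
We take $p\in L_2(\Omega)$ and $F_0\in(H^\theta\cap H^1_0)(\Omega)$, $\theta>3$. We also require $\nabla F_0=0$ on $\Gamma_1$. This makes $[F_0,\cdot]$ symmetric on $V$, as the energy identity requires. The energies are
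\[
\widehat E=\tfrac12\|u_t\|^2+\tfrac12a(u,u)+\tfrac14\|\Delta v(u)\|^2+\tfrac\beta4\int_{\Gamma_1}u^4,\qquad
\mathscr E=\widehat E-\tfrac12([F_0,u],u)-(p,u).
\]

We use three known facts; see \cite{CL,FHLT} and \cite[Section 1]{GLW}.

\smallskip\noindent\textbf{(P1)} The form $([u,w],\phi)$ on $H^2(\Omega)$ is symmetric in all three arguments if one of them lies in $H^2_0(\Omega)$. For $\phi\in H^2_0(\Omega)$ it equals $-\int_\Omega\cof D^2\phi\,\nabla u\cdot\nabla w$. Moreover,
\begin{equation}\label{airy}
\|v(u,w)\|_2\le C\|u\|_{W^{1,4}}\|w\|_{W^{1,4}},\qquad\|v(u,w)\|_{W^{2,\infty}}\le C\|u\|_2\|w\|_2 .
\end{equation}

\noindent\textbf{(P2)} For every $\epsilon>0$ one has $\|u\|^2\le\epsilon\widehat E+C_\epsilon$. By interpolation it follows that
\begin{equation}\label{coer}
\|u\|_2^2\le C(\widehat E+1),\qquad(1+\|u\|_2)\|u\|_1\le\epsilon\widehat E+C_\epsilon,\qquad\tfrac12\widehat E-C\le\mathscr E\le2\widehat E+C .
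\end{equation}

\noindent\textbf{(P3)} Let $0\le d\in L_\infty(\Omega)$ and let $g$ satisfy Assumption \ref{A1} below. Then \eqref{weak} generates a continuous semigroup $S_t$ on $\cH$, and
\begin{equation}\label{energy}
\mathscr E(t)+\int_s^t\!\!\int_\Omega d\,g(u_t)u_t=\mathscr E(s),\qquad s\le t .
\end{equation}
A dense set of initial data gives \emph{strong} solutions, for which $(u,u_t,u_{tt})$ is locally bounded in $H^4(\Omega)\times V\times L_2(\Omega)$.

\smallskip
In particular, the sets $\cW_R=\{Y\in\cH:\mathscr E(Y)\le R\}$ are closed, bounded and forward invariant.

\subsection{Motivation and Literature}

The theory of attractors for \eqref{plate} with fully supported damping is presented in the monograph of Chueshov and Lasiecka \cite{CL}. The nonlinearity is not compact on $\cH$. Khanmamedov \cite{Kh} overcame this by an iterated limit argument, and quasistability estimates then give regularity and finite dimension. Boundary damping is treated in \cite{CL04,CL07}.

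The closest work to ours is \cite{GLW}. Its Theorems 1.3 and 1.4 (in the arXiv numbering) give a smooth, finite dimensional global attractor for damping in a collar, provided that for some $T>0$
\begin{equation}\tag{$UC$}
u_t=0\ \text{ in }\supp d\times(0,T)\quad\Longrightarrow\quad u_t=0\ \text{ in }\Omega\times(0,T).
\end{equation}
The sufficient condition given there is that $d>0$ almost everywhere. The same obstacle appears in the study of decay rates \cite{GW}. It comes from the Airy function: if $u_t$ vanishes in a region, $\partial_tv(u)$ need not vanish there, so Carleman estimates cannot be started.

More is known for other nonlinearities. Eller and Toundykov \cite{ET} treat polynomial and Berger plates with a collar. Joly and Laurent \cite{JL}, building on Hale and Raugel \cite{HR}, introduced for semilinear waves the strategy of first proving analyticity in time and then applying a uniqueness theorem for partially analytic coefficients \cite{Ta,RZ}. Laurent and Loyola \cite{LL} made the first step work in finite time. Loyola \cite{Lo} combined it with the linear theorem of Filippas, Laurent and L\'eautaud \cite{FLL} to treat hinged plates with local analytic nonlinearities, under weak geometric conditions. The October 2026 version of \cite{Lo} notes that the von Karman nonlinearity lacks the compactness needed to propagate analyticity, and leaves that model open, as well as clamped and free edges. For the von Karman plate itself, Tucsnak, Bournissou and Ervedoza \cite{TBE} prove local controllability near analytic equilibria.

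We know of no earlier proof of $(UC)$, or of a global attractor, for the forced plate \eqref{plate} with damping confined to a neighborhood of the boundary.

\subsection{Statement of Results}

The following two assumptions are in force throughout. They are implied by the hypotheses of \cite[Theorem 1.3]{GLW}.

\begin{assumption}\label{A1}
The function $g$ is continuous and strictly increasing, $g(0)=0$, and there are $m,M>0$ and $q\ge1$ such that $m|s|\le|g(s)|\le M|s|^q$ for $|s|\ge1$.
\end{assumption}

\begin{assumption}\label{A2}
We have $0\le d\in L_\infty(\Omega)$ and $d\ge\alpha_0>0$ on $\omega=\Omega\cap\cU$. Here $\cU\subset\R^2$ is an open set which, for some $x_0\in\R^2$, contains
\[
\Gamma^*=(\Gamma\setminus\Gamma_0)\cup\overline{\{x\in\Gamma_0:(x-x_0)\cdot\nu>0\}} .
\]
\end{assumption}

We call $\omega$ a \emph{full collar} if $\Gamma\subset\cU$. The set
\[
\Gamma_\omega=\{x\in(\Gamma\setminus\Gamma_1)\cap\cU:\ \kappa(x)\ne0\}
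\]
is the part of the edge that is supported, damped and curved. It is nonempty in cases (C) and (H), since it contains the points of $\Gamma$ farthest from $x_0$. Consider the following conditions on the load.
\begin{itemize}
\item[\textbf{(L1)}] The closed set $\supp p\subset\overline\Omega$ contains a nonempty open arc of $\Gamma_\omega$.
\item[\textbf{(L2)}] $p=0$ and $\Gamma_\omega\ne\emptyset$.
\item[\textbf{(L3)}] The plate is (C) or (H), and $(p,\ell)\ne0$ for some affine function $\ell$. In addition, either $\Gamma$ is real analytic and $\omega$ is a full collar, or $p=0$ near $\Gamma$ and $\Gamma_\omega$ meets every component of $\Gamma$.
\item[\textbf{(L4)}] $p$ belongs to the residual set $\mathscr P\subset L_2(\Omega)$ of Section \ref{s:ucproof}, which depends only on $\omega$.
\end{itemize}

An \emph{undamped motion} on a nondegenerate interval $I$ is a function $u\in C(I;V)\cap C^1(I;L_2(\Omega))$ which solves \eqref{weak} without the damping term and satisfies $u_t=0$ in $\omega\times I$.

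\begin{theorem}\label{t:UC}
Under any one of (L1)--(L4), every undamped motion is stationary. In particular, $(UC)$ holds for every $T>0$.
\end{theorem}

The next two conditions allow arbitrary loads. We call $\Omega$ star-shaped if $(x-x^*)\cdot\nu\ge0$ on $\Gamma$ for some point $x^*$.
\begin{itemize}
\item[\textbf{(S1)}] The plate is (C) or (H) and $\Omega$ is star-shaped. In addition, either $\omega$ is a full collar and $\Gamma$ contains no straight segment, or $p=0$ near $\Gamma$.
\item[\textbf{(S2)}] The plate is (F) with $\Gamma_1=\Gamma$, and $\Omega$ is a disk.
\end{itemize}

\begin{theorem}\label{t:A}
For all $p$ and $F_0$, the restriction of $S_t$ to any nonempty $\cW_R$ has a compact attractor $\mathbf A_R$. Under any one of (L1)--(L4), (S1), (S2), the system $(\cH,S_t)$ has a compact global attractor $\mathbf A$. Under (L1)--(L4) the system is gradient, and $\mathbf A$ is the unstable set of the equilibria.
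\end{theorem}

\begin{theorem}\label{t:R}
Suppose also that $g\in C^1(\R)$ and $m\le g'(s)\le M[1+sg(s)]^\gamma$ for all $s$, where $0<\gamma<1$. Then, for all $p$ and $F_0$, every compact invariant set is bounded in $H^4(\Omega)\times H^2(\Omega)$ and has finite fractal dimension. This applies to $\mathbf A$ and to every $\mathbf A_R$.
\end{theorem}

\begin{remark}
No size restriction is imposed on $p$, $F_0$ or the damping, and the collar may be arbitrarily thin. Some special cases are worth recording.

(a) A load that is real analytic in $\Omega$, such as a uniform pressure, satisfies (L1) or (L2) as soon as $\Gamma_\omega\neq\emptyset$. This covers clamped and hinged plates of every shape.

(b) Take (C) or (H), an analytic boundary and a full collar. The global attractor exists unless \emph{all} of the following hold: $\Omega$ is not star-shaped, $p\ne0$, $p$ has zero resultant force and moments, and $p$ vanishes near all but finitely many points of $\Gamma$ (see Proposition \ref{p:Z}). In particular it exists for every load of one sign.

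(c) On a disk with a full collar, the global attractor exists for all three boundary conditions and all $p$ and $F_0$.

(d) Assumption \ref{A2} allows a partial collar. For clamped edges this answers the second question in the list of open problems of \cite{GLW}. Theorem \ref{t:UC} addresses the third.
\end{remark}

The main new step is a rigidity property of the edge. In a nonstationary undamped motion, the oscillating part $\psi$ of the stress function is nonzero and satisfies $[\psi,u]=0$ in $\omega$. Read as an equation for $u$, this degenerates at the boundary in such a way that, where $\kappa\ne0$, the single condition $u|_\Gamma=0$ forces $u$ to vanish nearby.

We do not prove $(UC)$ for all loads, and the following questions remain open.
\begin{enumerate}
\item Under (S1) and (S2) we bound the energy of nonstationary undamped motions, but we do not exclude them.
\item For the exceptional loads of Remark 1.1(b) we obtain only the smooth, finite dimensional local attractors $\mathbf A_R$. The same is true for loads outside (L1)--(L4) and (S1) on plates with straight edges or non-analytic boundary.
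\item For a completely free plate other than a disk, we obtain the global attractor only under (L4).
\end{enumerate}

\section{Long-time Behavior of Dynamical Systems}

A set $K$ is \emph{invariant} if $S_tK=K$ for all $t\ge0$. A \emph{global attractor} is a compact invariant set that attracts each bounded set uniformly. The system is \emph{gradient} if it has a continuous functional which is nonincreasing along trajectories and constant only along equilibria. We use the following classical criterion \cite{Ha,CL}.

\begin{theorem}\label{t:abs}
Let $S_t$ be a continuous semigroup on a closed set $X\subset\cH$, and suppose that bounded sets have bounded forward orbits. Suppose that $\{S_{t_n}Y_n\}$ is precompact whenever $\{Y_n\}$ is bounded and $t_n\to\infty$. If one bounded set contains the limit set of every point, then $(X,S_t)$ has a compact global attractor. If the system is also gradient, the attractor is the unstable set of the equilibria.
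\end{theorem}

Fix $r\ge\max\{4,q+1\}$, and also $r\ge2/(1-\gamma)$ in the setting of Theorem \ref{t:R}. Put $|z|_*=\|z\|_{W^{1,r}}$. The embedding $H^2\subset W^{1,r}$ is compact, and $W^{1,r}\subset L_\infty$. For a function $z$ on a time interval $J$ we write
\[
E_z=\tfrac12\big(\|z_t\|^2+a(z,z)+\|z\|^2\big),\qquad N_J=\sup_JE_z,\qquad\lot_J=\sup_J|z|_*^2 .
\]
We use $E_z^{1/2}$ as the norm of $(z,z_t)$ in $\cH$. The next statement is the quasistability criterion of \cite[Section 7.9]{CL}. We include the covering argument, since we apply it to arbitrary compact invariant sets.

\begin{theorem}\label{t:FD}
Let $K$ be compact and invariant. Suppose that there are $C,c>0$ such that the difference $z$ of any two trajectories in $K$ satisfies
\begin{equation}\label{quasi}
E_z(t)\le Ce^{Ct}E_z(0),\qquad E_z(t)\le Ce^{-ct}E_z(0)+C\,\lot_{[0,t]},\qquad t\ge0.
\end{equation}
Then $K$ has finite fractal dimension.
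\end{theorem}

\begin{proof}
Choose $T$ with $Ce^{-cT}\le1/8$, and let $B\subset K$ have diameter at most $\rho$. The differences of trajectories starting in $B$, divided by $\rho$, lie in a fixed bounded subset of $C([0,T];H^2)\cap C^1([0,T];L_2)$. That subset is precompact in $C([0,T];W^{1,r})$. So $B$ splits into $n_0$ pieces on which $C\,\lot_{[0,T]}\le\rho^2/8$, with $n_0$ independent of $B$ and $\rho$. The image of each piece under $S_T$ has diameter at most $\rho/2$. Since $S_TK=K$, iteration gives $\dim K\le\log_2n_0$.
\end{proof}

\subsection{Approach and Outline of the Paper}

Section \ref{s:AS} proves a recovery estimate whose constant is uniform over short time intervals, and deduces asymptotic compactness. In Section \ref{s:UC} the same estimate, used on short intervals, absorbs the noncompact nonlinearity and shows that undamped motions are analytic in time. An elliptic Carleman estimate for their Taylor coefficients and the boundary lemma then give Theorem \ref{t:UC}. Section \ref{s:GA} bounds the remaining undamped motions by a dilation identity and proves Theorem \ref{t:A}. Section \ref{s:QS} proves Theorem \ref{t:R}.

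\section{Asymptotic Smoothness}\label{s:AS}

\subsection{Multipliers and the Energy Recovery Estimate}

We use the two localized multipliers of \cite{GLW}, but let the second one reach the clamped boundary.

\begin{lemma}\label{l:rec}
Let $J$ be a compact interval of length at most $1$. Let $f\in L_2(J\times\Omega)$ and $\zeta\in L_2(J\times\Gamma_1)$, and let $z\in C(J;V)\cap C^1(J;L_2)$ satisfy
\begin{equation}\label{lin}
(z_{tt},\phi)+a(z,\phi)=(f,\phi)+\int_{\Gamma_1}\zeta\phi,\qquad\phi\in V .
\end{equation}
Then, with $C$ independent of $J$,
\begin{equation}\label{rec}
\int_JE_z\le C\Big\{\int_J\!\int_\omega|z_t|^2+\int_J\!\int_\Omega|f|(|z|+|\nabla z|)+\int_J\!\int_{\Gamma_1}|\zeta z|+N_J^{1/2}\sup_J\|z\|_1\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Denote the braces by $\mathcal B$. We mollify in time and pass to the limit at the end. Thus $z$ may be assumed smooth in $t$ and, by elliptic regularity, of class $H^4$ away from $\Gamma\setminus\Gamma_0$.

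Choose a smooth $\eta$ with $0\le\eta\le1$ and $\eta=0$ near $\Gamma^*$, such that $\supp(1-\eta)$ is a compact subset of $\cU$. Choose $\lambda\in C_0^\infty(\cU)$ with $0\le\lambda\le1$ and $\lambda=1$ near $\supp(1-\eta)$.

First take $\phi=\lambda^2z$. Since $a(z,\lambda^2z)=a(\lambda z,\lambda z)+O(\|z\|_2\|z\|_1)$, integration by parts in time gives
\begin{equation}\label{m1}
\int_J\|\lambda z\|_2^2\le C\mathcal B .
\end{equation}

Next multiply $z_{tt}+\Delta^2z=f$ by $\bh\cdot\nabla z$, where $\bh=\eta\,(x-x_0)$. This field vanishes near $\Gamma\setminus\Gamma_0$, and $\bh\cdot\nu\le0$ on $\Gamma$. On $\Gamma_0$ we have $\nabla z=0$ and $D^2z=\Delta z\,\nu\otimes\nu$. Green's formula therefore gives
\begin{align}
(z_{tt},\bh\cdot\nabla z)&=\frac d{dt}(z_t,\bh\cdot\nabla z)+\frac12\int_\Omega\dv\bh\,|z_t|^2,\notag\\
(\Delta^2z,\bh\cdot\nabla z)&=\int_\Omega\Big(2\Delta z\,D\bh:D^2z-\frac12\dv\bh\,|\Delta z|^2+\Delta z\,\Delta\bh\cdot\nabla z\Big)-\frac12\int_\Gamma\bh\cdot\nu\,|\Delta z|^2.\label{rellich}
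\end{align}
The boundary term is nonnegative. Outside $\supp(1-\eta)$ the matrix $D\bh$ is the identity, and the two integrands are $|z_t|^2$ and $|\Delta z|^2$. On $\supp(1-\eta)$ we use \eqref{m1}. Hence $\int_J(\|z_t\|^2+\|\Delta z\|^2)\le C\mathcal B$.

Finally, $(1-\lambda)z\in H^2_0(\Omega)$, so $\|z\|_2\le C(\|\Delta z\|+\|z\|_1+\|\lambda z\|_2)$. This gives \eqref{rec}.
\end{proof}

\subsection{The Difference of Two Trajectories}

Let $u,w$ be strong solutions in $\cW_R$. Then $z=u-w$ solves \eqref{lin} with $f=\cF-\cG$, where
\[
\cF=f_V(u)-f_V(w),\qquad\cG=d\,(g(u_t)-g(w_t)),\qquad\zeta=-\beta(u^2+uw+w^2)z .
\]
By \eqref{airy}, $\|\cF\|\le C_R\|z\|_2$. Put $D_s^t=\int_s^t(\cG,z_t)\ge0$.

\begin{lemma}\label{l:en}
If $s\le t$ lie in an interval $J$ of length at most $T$, then for each $\epsilon>0$
\begin{equation}\label{endiff}
\Big|E_z(t)-E_z(s)+D_s^t-\int_s^t(\cF,z_t)\Big|\le\epsilon N_J+C(\epsilon,R,T)\,\lot_J .
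\end{equation}
\end{lemma}

\begin{proof}
The expression on the left is $\int_s^t(z,z_t)+\int_s^t\int_{\Gamma_1}\zeta z_t$, and only the boundary integral needs comment. Write $N=N_J$ and $L=\lot_J$. The trace inequality $\|\phi\|_{L_2(\Gamma)}\le C\|\phi\|^{3/4}\|\phi\|_2^{1/4}$ gives
\[
\|z(t)-z(t')\|_{L_2(\Gamma)}\le C\min\{N^{1/2}|t-t'|^{3/4},L^{1/2}\}.
\]
So the $C^{2/3}(J;L_2(\Gamma))$ seminorm of $z$ satisfies $[z]_{2/3}\le CN^{4/9}L^{1/18}$. In the same way, $u$ and $w$ are bounded in $C^{2/3}(J;L_2(\Gamma))$, and they are bounded in $L_\infty$. Hence $\|\zeta\|_{C^{2/3}}\le C(R,T)([z]_{2/3}+L^{1/2})$.

Since $2/3+2/3>1$, Young's inequality for Stieltjes integrals \cite{Yo} bounds the boundary integral by
\[
C_T\|\zeta\|_{C^{2/3}}[z]_{2/3}\le C(R,T)\big(N^{8/9}L^{1/9}+N^{4/9}L^{5/9}\big)\le\epsilon N+C(\epsilon,R,T)L.\qedhere
\]
\end{proof}

\subsection{Compactness}

\begin{proposition}\label{p:AC}
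If $Y_n\in\cW_R$ and $t_n\to\infty$, then $\{S_{t_n}Y_n\}$ is precompact in $\cH$.
\end{proposition}

\begin{proof}
Otherwise, along a subsequence, the mutual distances of these points are bounded below by a positive number. By (P3), after increasing $R$, we may assume that the solutions are strong.

Fix an integer $L\ge1$. Let $u^n$ be the $n$th trajectory on $[t_n-L,t_n]$, translated to $[0,L]$. The total dissipation of each trajectory is at most $C_R$. Passing to a subsequence, we find a unit interval $J\subset[0,L]$ such that
\begin{equation}\label{small}
\int_J\!\int_\Omega d\,g(u^n_t)u^n_t\le C_R/L\qquad\text{for all }n.
\end{equation}
We may also assume that $u^n\to u$ in $C([0,L];W^{1,r})$ and weakly-$*$ in $L_\infty(0,L;V)\cap W^{1,\infty}(0,L;L_2)$. For $z=u^n-u^{n'}$ we then have $\lot_{[0,L]}\to0$ as $n,n'\to\infty$.

For $0<\delta\le1$, $s\in\R$ and $\xi\ge0$, Assumption \ref{A1} gives
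\[
s^2\le\delta+C_\delta\,sg(s),\qquad|g(s)|\,\xi\le\delta\,sg(s)+C_\delta(\xi+\xi^{q+1}).
\]
For the second inequality, distinguish the cases $\xi\le\delta|s|$ and $\xi>\delta|s|$. We use these bounds in \eqref{rec} with $\xi=|z|+|\nabla z|$. By \eqref{small},
\begin{equation}\label{onJ}
\limsup_{n,n'\to\infty}\int_JE_z\le C\delta+C(\delta,R)/L .
\end{equation}

For the term containing $\cF$ we use Khanmamedov's iterated limit \cite{Kh}. The functional $\Pi_0(u)=\frac14\|\Delta v(u)\|^2-\frac12([F_0,u],u)$ is continuous on $V$ for the $W^{1,4}$ norm. Along any function in $L_\infty(V)\cap W^{1,\infty}(L_2)$ it satisfies $\frac d{dt}\Pi_0(u)=-(f_V(u),u_t)$, as one sees by mollifying in time. Also $f_V(u^n)\rightharpoonup f_V(u)$ in $L_2((0,L)\times\Omega)$, because this sequence is bounded and $v(u^n)\to v(u)$ in $C([0,L];H^2)$. Expand
\[
(\cF,z_t)=(f_V(u^n),u^n_t)+(f_V(u^{n'}),u^{n'}_t)-(f_V(u^n),u^{n'}_t)-(f_V(u^{n'}),u^n_t).
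\]
Let $n'\to\infty$ and then $n\to\infty$. The integral over $[s,L]$ of each of the four products tends to $\int_s^L(f_V(u),u_t)$. Thus $\lim_n\lim_{n'}\int_s^L(\cF,z_t)=0$, boundedly in $s$.

Now average \eqref{endiff}, with $t=L$, over $s\in J$. Since $\epsilon$ is arbitrary, \eqref{onJ} gives
\[
\limsup_n\limsup_{n'}E_z(L)\le C\delta+C(\delta,R)/L.
\]
Taking first $\delta$ small and then $L$ large contradicts the separation of the points $S_{t_n}Y_n$.
\end{proof}

\section{Unique Continuation}\label{s:UC}

\subsection{Analyticity in Time}

\begin{lemma}\label{l:short}
Let $I$ be a compact interval. Let $z\in L_\infty(I;V)\cap W^{1,\infty}(I;L_2)$ solve \eqref{lin} with $f\in L_\infty(I;L_2)$ and $\zeta=0$, and suppose that $z_t=0$ in $\omega\times I$. Then, for $0<\delta\le\min\{1,|I|\}$,
\begin{equation}\label{short}
N_I^{1/2}\le C\delta\sup_I\|f\|+C\delta^{-2}\sup_I\|z\|,
\end{equation}
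with $C$ independent of $\delta$ and $I$.
\end{lemma}

\begin{proof}
By the linear theory \cite{LM}, $(z,z_t)$ is continuous in $\cH$ and $\frac d{dt}E_z=(f+z,z_t)$. Let $J\subset I$ have length $\delta$, and put $n=N_J^{1/2}$, $n_1=\sup_J\|z\|_1$ and $F=\sup_J\|f\|$. The energy identity and Lemma \ref{l:rec} give
\[
n\le\delta^{-1/2}\Big(\int_JE_z\Big)^{1/2}+\delta(F+n_1),\qquad\int_JE_z\le C(\delta Fn_1+nn_1).
\]
Hence $n\le C(\delta F+\delta^{-1}n_1)$. Now use $n_1\le Cn^{1/2}\sup_J\|z\|^{1/2}$, and take the supremum over $J$.
\end{proof}

The small factor in front of $\|f\|$ takes the place of the compactness required in \cite{LL,Lo}.

\begin{proposition}\label{p:an}
Every undamped motion extends to an undamped motion on $\R$ with constant energy. The maps $t\mapsto u(t)$ and $t\mapsto v(u(t))$ are real analytic with values in $H^4(\Omega)$.
\end{proposition}

\begin{proof}
Work first on a compact interval $I$, and let
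\[
M_k=\operatorname*{ess\,sup}_I\big(\|\partial_t^ku\|_2+\|\partial_t^{k+1}u\|\big).
\]
By \eqref{airy}, $f_V$ is the sum of a bounded trilinear map and a bounded linear map from $H^2$ to $L_2$. Since $\Gamma_1\subset\cU$, the boundary term in \eqref{weak} does not depend on $t$.

\emph{Step 1: all $M_k$ are finite.} Suppose that $M_0,\dots,M_{k-1}$ are finite. Let $z$ be a difference quotient of $\partial_t^{k-1}u$, with step at most $|I|/2$. It satisfies the hypotheses of Lemma \ref{l:short} on a subinterval, with $f$ the difference quotient of $\partial_t^{k-1}f_V(u)$. By Leibniz' rule,
\[
\|z\|\le M_{k-1},\qquad\|f\|\le C(1+M_0^2)\|z\|_2+C(k,M_0,\dots,M_{k-1}).
\]
Indeed, when the quotient falls on a factor $\partial_t^{k-1}u$, the other factors are undifferentiated. Fix $\delta$, depending only on $M_0$ and $\min\{1,|I|\}$, so small that the term with $\|z\|_2$ is absorbed in \eqref{short}. The resulting bound does not depend on the step, so $M_k<\infty$.

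\emph{Step 2: factorial bounds.} Apply \eqref{short} to $z=\partial_t^ku$ with the same $\delta$. The numbers $m_k=M_k/k!$ satisfy
\[
m_k\le K\Big(m_{k-1}+\sum_{\substack{i+j+l=k\\ i,j,l<k}}m_im_jm_l\Big),\qquad k\ge1,
\]
with $K$ independent of $k$. So the sums $\Sigma_n=\sum_{k=1}^nm_k\rho^k$, with $\Sigma_0=0$, satisfy
\[
\Sigma_n\le K\big(\rho(m_0+\Sigma_{n-1})+3m_0\Sigma_{n-1}^2+\Sigma_{n-1}^3\big).
\]
Choose $b>0$ with $K(3m_0b+b^2)\le1/2$, and then $\rho>0$ with $K\rho(m_0+b)\le b/2$. By induction, $\Sigma_n\le b$ for all $n$. Thus $u$ is analytic on $I$ with values in $V$, and its Taylor series have radius at least $\rho$, including at the endpoints.

\emph{Step 3: extension.} The Taylor series at the endpoints extend $u$. The equation and the condition $u_t|_\omega=0$ persist by analyticity, and $\mathscr E$ is conserved. By \eqref{coer}, $M_0$ stays bounded, so $\rho$ stays bounded below. Repeating the extension covers $\R$.

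\emph{Step 4: regularity in space.} The function $\Delta^2u=f_V(u)+p-u_{tt}$ is analytic in $t$ with values in $L_2$. Elliptic regularity gives $u(0)\in H^4(\Omega)$. The difference $u(t)-u(0)$ vanishes in $\omega$, so it lies in $H^2_0(\Omega)$ and is analytic with values in $H^4(\Omega)$. Since $H^4(\Omega)\subset C^2(\overline\Omega)$, the equation $\Delta^2v=-[u,u]$ gives the same conclusion for $v(u)$.
\end{proof}

Write $u=\sum u_kt^k$ and $v(u)=\sum v_kt^k$ near $t=0$. For some $\rho>0$ we have $\|u_k\|_4+\|v_k\|_4\le C\rho^{-k}$, and
\begin{equation}\label{taylor}
\begin{aligned}
\Delta^2u_k&=-(k+1)(k+2)u_{k+2}+\sum_{j=0}^k[v_j,u_{k-j}]+[F_0,u_k]+\delta_{k0}\,p,\\
\Delta^2v_k&=-\sum_{j=0}^k[u_j,u_{k-j}].
\end{aligned}
\end{equation}
In $\omega$ we have $u_k=0$ for $k\ge1$. Therefore
\begin{equation}\label{collar}
\Delta^2v_k=0,\quad[v_k,u_0]=0\quad(k\ge1),\qquad\Delta^2u_0=[v_0+F_0,u_0]+p\qquad\text{in }\omega .
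\end{equation}

\subsection{Propagation of Zeros}

The next lemma is in the spirit of \cite{Ta,RZ,FLL}. Working with Taylor coefficients lets us treat the plate equation and the Airy equation together, using only the Carleman estimate for the Laplacian.

\begin{lemma}\label{l:carl}
Let $\mathcal O\subset\R^2$ be open and connected. Let $U_k$, $k\ge0$, be vector-valued functions with $\|U_k\|_{H^4(\mathcal O)}\le C\rho^{-k}$ and
\begin{equation}\label{system}
|\Delta^2U_k|\le(k+3)^2|U_{k+2}|+C\sum_{j=0}^k\rho^{j-k}|D^2U_j|\qquad\text{a.e. in }\mathcal O.
\end{equation}
If all $U_k$ vanish on one nonempty open subset of $\mathcal O$, then they all vanish in $\mathcal O$.
\end{lemma}

\begin{proof}
By connectedness it suffices to prove the following: if all $U_k$ vanish on $B(x_*,b)$ and $\overline{B(x_*,3b)}\subset\mathcal O$, then they vanish on $B(x_*,2b)$.

Let $\varphi=\exp(-\Lambda|x-x_*|^2)$ with $\Lambda$ large. For large $\tau$, and for $\phi\in H^2$ supported in $\{b\le|x-x_*|\le3b\}$, the classical Carleman estimate \cite{Ho,LRL} states that
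\[
\tau^{3/2}\|e^{\tau\varphi}\phi\|+\tau^{-1/2}\|e^{\tau\varphi}D^2\phi\|\le C\|e^{\tau\varphi}\Delta\phi\| .
\]
Applying it to $\phi\in H^4$ and to $\Delta\phi$ gives
\begin{equation}\label{carl}
\tau^3\|e^{\tau\varphi}\phi\|+\tau\|e^{\tau\varphi}D^2\phi\|\le C\|e^{\tau\varphi}\Delta^2\phi\| .
\end{equation}

Take $\chi\in C_0^\infty(B(x_*,3b))$ with $\chi=1$ on $B(x_*,5b/2)$. Let $\varphi_1$ be the value of $\varphi$ at distance $5b/2$ from $x_*$, and put
\[
X_k=\|e^{\tau\varphi}\chi U_k\|,\qquad Z_k=\|e^{\tau\varphi}D^2(\chi U_k)\|.
\]
The derivatives of $\chi$ are supported where $\varphi\le\varphi_1$. So \eqref{system} and \eqref{carl} give
\[
\tau^3X_k+\tau Z_k\le C(k+3)^2X_{k+2}+C\sum_{j=0}^k\rho^{j-k}Z_j+C(k+1)\rho^{-k}e^{\tau\varphi_1}.
\]
Multiply by $(\rho/2)^k$ and sum over $k\le n$. Let $X$ and $Z$ be the corresponding weighted sums of the $X_k$ and $Z_k$. For the two leftover terms $X_{n+1}$ and $X_{n+2}$ we use $X_k\le C\rho^{-k}e^\tau$. The result is
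\[
\tau^3X+\tau Z\le C(n+3)^2X+CZ+C(n+3)^22^{-n}e^\tau+Ce^{\tau\varphi_1},
\]
with $C$ independent of $n$ and $\tau$.

Choose $n=\lfloor\tau^{5/4}\rfloor$. As $\tau\to\infty$, the first two terms on the right are absorbed and the third tends to zero. Hence $X_k\le C_ke^{\tau\varphi_1}$ for each fixed $k$ and all large $\tau$. Since $\inf_{B(x_*,2b)}\varphi>\varphi_1$, it follows that $U_k=0$ on $B(x_*,2b)$.
\end{proof}

\begin{corollary}\label{c:zero}
Let $u$ be an undamped motion.

(a) If $u$ is not stationary, then for each nonempty open $W\subset\omega$ there is $k\ge1$ with $D^2v_k\not\equiv0$ on $W$.

(b) Let $p=0$ in a connected open set $\mathcal O\subset\Omega$. If $u$ vanishes for all $t$ on a nonempty open subset of $\mathcal O$, then it vanishes for all $t$ in $\mathcal O$.
\end{corollary}

\begin{proof}
(a) Otherwise each $v_k$, $k\ge1$, agrees with an affine function $\ell_k$ on a fixed disk in $W$, and $\|\ell_k\|_4\le C\rho^{-k}$. For $k\ge1$, every bracket in \eqref{taylor} contains some $u_j$ or $v_j$ with $j\geq1$. We estimate its other argument in $C^2(\overline\Omega)$. This shows that $U_k=(u_{k+1},v_{k+1}-\ell_{k+1})$ satisfies \eqref{system} in $\Omega$. These functions vanish on the disk, so $u_k=0$ for all $k\ge1$, and $u$ is stationary.

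(b) Apply Lemma \ref{l:carl} to $U_k=u_k$, regarding the $v_j$ as coefficients.
\end{proof}

\subsection{The Boundary Lemma}

Near $\Gamma$ we use arclength $s$ and the distance $y$ to $\Gamma$ as coordinates, and put $G=1-\kappa(s)y$. In the orthonormal frame $(\mathbf t,\mathbf n)$ of these coordinates, the Hessian of a function $w$ has entries
\[
w_{\mathbf{nn}}=w_{yy},\qquad w_{\mathbf{tn}}=\partial_y(G^{-1}w_s),\qquad w_{\mathbf{tt}}=G^{-1}\partial_s(G^{-1}w_s)-\kappa G^{-1}w_y ,
\]
and $[\psi,w]=\psi_{\mathbf{tt}}w_{\mathbf{nn}}+\psi_{\mathbf{nn}}w_{\mathbf{tt}}-2\psi_{\mathbf{tn}}w_{\mathbf{tn}}$.

We say that $\psi$ has \emph{order} $j\ge2$ at $x_*\in\Gamma$ if $\psi=y^j\alpha$ near $x_*$, where $\alpha$ is smooth up to $\Gamma$ and $\alpha(x_*)\ne0$. In that case
\begin{equation}\label{order}
\psi_{\mathbf{nn}}=y^{j-2}\big(j(j-1)\alpha+y\,c_1\big),\quad
\psi_{\mathbf{tt}}=y^{j-1}\big(-j\kappa\alpha+y\,c_2\big),\quad
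\psi_{\mathbf{tn}}=y^{j-1}c_3,
\end{equation}
with smooth functions $c_1,c_2,c_3$.

\begin{lemma}\label{l:bdry}
Let $\kappa(x_*)\ne0$, and let $\psi$ have order $j\ge2$ at $x_*$. Let $w$ be $C^2$ up to the boundary, and suppose that $w|_\Gamma=0$ and $[\psi,w]=0$ near $x_*$. Then $w=0$ in a neighborhood of $x_*$ in $\overline\Omega$.
\end{lemma}

\begin{proof}
Put $x_*$ at $(s,y)=(0,0)$, and multiply the equation by $y/\psi_{\mathbf{tt}}$. By \eqref{order} it becomes
\begin{equation}\label{fuchs}
yw_{yy}+(j-1+yb_1)w_y-c\,w_{ss}+yb_2w_{sy}+b_3w_s=0,\qquad c(s,0)=\frac{j-1}{\kappa(s)},
\end{equation}
with coefficients that are smooth up to $y=0$.

\emph{Convex case, $c>0$.} Put $e=yw_y^2+cw_s^2$ and $\Phi=yb_2w_y^2-2cw_sw_y$. Multiplying \eqref{fuchs} by $2w_y$ gives
\[
\partial_ye+\partial_s\Phi+(2j-3)w_y^2\le C\big(yw_y^2+w_s^2+|w_s||w_y|\big).
\]
Since $2j-3\ge1$, the mixed term can be absorbed, and $\partial_ye+\partial_s\Phi\le Ce$. Also $|\Phi|\le Ky^{-1/2}e$ for some constant $K$. For small $s_0>0$ define
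\[
H(y)=\int_{|s|\le s_0-2K\sqrt y}e\,ds .
\]
The endpoints move inward with speed $Ky^{-1/2}$, which dominates the flux $\Phi$. Hence $H'\le CH$ for small $y>0$. Since $w_s(s,0)=0$, we have $H(0+)=0$. Thus $H\equiv0$, and $w=0$ near $x_*$.

\emph{Concave case, $c<0$.} We use the classical passage to an axially symmetric problem. Let $n=2(j-1)$ and $U(s,X)=w(s,|X|^2/4)$ for $X\in\R^n$. Then
\[
\Delta_XU=yw_{yy}+(j-1)w_y,\qquad X\cdot\nabla_XU=2yw_y .
\]
So the $C^2$ function $U$ solves
\begin{equation}\label{lift}
\Delta_XU+|c|\,U_{ss}+\tfrac12b_2\,X\cdot\nabla_XU_s+\tfrac12b_1\,X\cdot\nabla_XU+b_3U_s=0
\end{equation}
in a full neighborhood of the origin of $\R^{1+n}$. This equation is elliptic there and has smooth coefficients, so $U$ is smooth.

We have $U(s,0)=0$. Suppose that all $X$-derivatives of order less than $k$ vanish on the axis $X=0$. The Taylor term of degree $k$ in $X$ is invariant under the orthogonal group. It is therefore zero for odd $k$, and has the form $b(s)|X|^k$ for even $k$. In the even case, the term of degree $k-2$ in \eqref{lift} is $k(k+n-2)b(s)|X|^{k-2}$, so $b=0$.

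By induction, $U$ vanishes to infinite order on the axis. A solution of a second order elliptic equation with smooth real coefficients that has a zero of infinite order vanishes identically, by Aronszajn's theorem \cite{Ar}. Hence $w=0$ near $x_*$.
\end{proof}

\begin{proposition}\label{p:Z}
Let $u$ be a nonstationary undamped motion. Let $Z$ be the set of points of $\Gamma$ that have a neighborhood in $\overline\Omega$ on which $p=0$ and $u(t)=0$ for all $t$.

(a) Every nonempty open arc of $\Gamma_\omega$ meets $Z$.

(b) In cases (C) and (H), if $\Gamma$ is analytic and $\omega$ is a full collar, then $\Gamma\setminus Z$ is finite.

(c) If a component of $\Gamma$ meets $\Gamma_\omega$ and $p=0$ near it, then that component lies in $Z$.

(d) For all $t$, $u_{\mathbf{tt}}=0$ on $\Gamma\cap\cU$.
\end{proposition}

\begin{proof}
Let $\Gamma'\subset\Gamma\cap\cU$ be a short open arc, and let $W\subset\omega$ be a connected one-sided neighborhood of it. By Corollary \ref{c:zero}(a), some $\psi=v_k$ with $k\ge1$ is not identically zero on $W$. This function lies in $H^2_0(\Omega)$ and is biharmonic in $\omega$, so it is smooth up to $\Gamma'$.

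The traces $\psi_{yy}$ and $\psi_{yyy}$ cannot both vanish on all of $\Gamma'$. If they did, the extension of $\psi$ by zero would be biharmonic across $\Gamma'$, and $\psi$ would vanish on $W$. So $\psi$ has order $2$ or $3$ at some point $x_*\in\Gamma'$. Recall from \eqref{collar} that $[\psi,u_0]=0$ in $\omega$, and that $u(t)=u_0$ in $\omega$ for all $t$.

(a) Take $\Gamma'\subset\Gamma_\omega$. Lemma \ref{l:bdry} gives $u_0=0$ near $x_*$. The last equation in \eqref{collar} then gives $p=0$ there.

(b) Apply the same argument with $\Gamma'$ an entire component of $\Gamma$. Now $\psi$ is analytic up to $\Gamma'$, by analytic regularity for the Dirichlet problem. Either $\psi_{yy}$ has finitely many zeros on $\Gamma'$, or it vanishes identically and $\psi_{yyy}$ has finitely many zeros. The curvature also has finitely many zeros. Lemma \ref{l:bdry} applies at all the remaining points.

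(c) Use (a), and then Corollary \ref{c:zero}(b) in a connected collar of the component on which $p=0$.

(d) Divide $[\psi,u_0]=0$ by $y^{j-2}$ and let $y\to0$. By \eqref{order}, $(u_0)_{\mathbf{tt}}(x_*)=0$. Such points $x_*$ are dense in $\Gamma\cap\cU$, and $u_0\in C^2(\overline\Omega)$.
\end{proof}

\subsection{Completion of the Proof of Theorem \ref{t:UC}}\label{s:ucproof}

We first define the set $\mathscr P$. Fix an open disk $\mathcal D\subset\omega$. The load $p$ is \emph{microlocally $H^1$} at $(x,\xi)\in\mathcal D\times(\R^2\setminus\{0\})$ if
\begin{equation}\label{micro}
\int_\Lambda|\xi'|^2\,|\widehat{\chi p}(\xi')|^2\,d\xi'<\infty
\end{equation}
for some $\chi\in C_0^\infty(\mathcal D)$ with $\chi(x)\ne0$ and some open cone $\Lambda\ni\xi$. Let $\mathscr P$ be the set of $p\in L_2(\Omega)$ for which this holds at no point $(x,\xi)$.

The cutoffs and cones may be taken from fixed countable families. For given $\chi$, $\Lambda$ and $n$, the set of $p$ for which the integral is at most $n$ is convex and symmetric, and it is closed by Fatou's lemma. It has empty interior, because the integral is unbounded on the bounded family $\cos(\tau\xi\cdot x)$, $\tau\to\infty$, where $\xi\in\Lambda$. So $\mathscr P$ is residual.

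Now suppose that $u$ is a nonstationary undamped motion, extended to $\R$ by Proposition \ref{p:an}. We obtain a contradiction in each case.

\emph{(L1).} By Proposition \ref{p:Z}(a), $p$ vanishes near some point of the given arc. That point is then not in $\supp p$.

\emph{(L2).} The set $Z$ is nonempty, so Corollary \ref{c:zero}(b) with $\mathcal O=\Omega$ gives $u\equiv0$.

\emph{(L3).} By Proposition \ref{p:Z}(b) or (c), the function $u(t)\in H^4(\Omega)$ vanishes near almost every point of $\Gamma$. Hence $u(t)\in H^4_0(\Omega)$. For affine $\ell$ it follows that
\[
(\Delta^2u,\ell)=0,\qquad(f_V(u),\ell)=([v(u)+F_0,\ell],u)=0 .
\]
Therefore $\frac{d^2}{dt^2}(u,\ell)=(p,\ell)$. Since $u$ is bounded on $\R$, we must have $(p,\ell)=0$ for every affine $\ell$.

\emph{(L4).} Choose $\psi=v_k$, $k\ge1$, with $D^2\psi\not\equiv0$ on $\mathcal D$. The operator $\mathcal L=[\psi,\cdot]$ has smooth coefficients in $\mathcal D$, and it is noncharacteristic at some $(x,\xi)$. Since $\mathcal Lu_0=0$, the last equation in \eqref{collar} gives
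\[
\mathcal Lp=(\mathcal L\Delta^2-\Delta^2\mathcal L)u_0-\mathcal L[v_0+F_0,u_0]\qquad\text{in }\mathcal D.
\]
The commutator has order five and $u_0\in H^4$. Also $[v_0+F_0,u_0]\in H^1$, since $H^1\cap L_\infty$ is an algebra. Thus $\mathcal Lp\in H^{-1}_{\rm loc}(\mathcal D)$. Microlocal elliptic regularity \cite[Section 18.1]{Ho} gives \eqref{micro} at $(x,\xi)$, so $p\notin\mathscr P$.\qed

\section{Proof of Theorem \ref{t:A}}\label{s:GA}

The dilation multiplier used below is familiar from boundary stabilization \cite{La,CL04}. With interior damping it produces boundary terms that have no useful sign. Proposition \ref{p:Z} removes them.

\begin{lemma}\label{l:poh}
Under (S1) or (S2) there is $R_0$ such that every nonstationary undamped motion has $\mathscr E\le R_0$.
\end{lemma}

\begin{proof}
Put the origin at $x^*$, or at the center of the disk. We test \eqref{weak} with
\[
\phi=x\cdot\nabla u+\tfrac12u\in H^3(\Omega).
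\]
Under (S2) this is admissible because $V=H^2(\Omega)$. Under (S1) the boundary is connected, and Proposition \ref{p:Z}(a) or (c) shows that $Z$ is dense in $\Gamma$. So $u$, $\nabla u$ and $D^2u$ vanish on $\Gamma$, and $\phi\in H^2_0(\Omega)$.

In both cases $u_t\in H^2_0(\Omega)$, and hence
\[
(u_{tt},\phi)=\frac d{dt}(u_t,\phi)+\frac12\|u_t\|^2 .
\]
Let $a_0$ be the part of $a$ given by an integral over $\Omega$, and let $e(u)\ge0$ be the integrand of $a_0(u,u)$. From $D^2(x\cdot\nabla u)=x\cdot\nabla D^2u+2D^2u$ we obtain
\[
a_0(u,\phi)=\frac32a_0(u,u)+\frac12\int_\Gamma x\cdot\nu\,e(u),\qquad[u,\phi]=\frac12x\cdot\nabla[u,u]+\frac52[u,u].
\]
Write $v=v(u)$. By (P1), the Airy equation and \eqref{rellich} with $\bh=x$,
\begin{align*}
-([v,u],\phi)&=\frac12(v,x\cdot\nabla\Delta^2v)+\frac52\|\Delta v\|^2=\frac32\|\Delta v\|^2-\frac12(\Delta^2v,x\cdot\nabla v)\\
&=\|\Delta v\|^2+\frac14\int_\Gamma x\cdot\nu\,|\Delta v|^2 .
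\end{align*}
Both boundary integrals above are nonnegative.

Under (S2) we must also treat the spring. In polar coordinates with angle $\vartheta$, Proposition \ref{p:Z}(d) says that $x\cdot\nabla u=-u_{\vartheta\vartheta}$ on $\Gamma$. So
\[
\int_\Gamma u^3\phi=3\int_\Gamma u^2u_\vartheta^2+\frac12\int_\Gamma u^4\ge\frac12\int_\Gamma u^4 .
\]

The terms containing $\mu_1$, $F_0$ and $p$ are bounded by $C(1+\|u\|_2)\|u\|_1$. By \eqref{coer}, we arrive at
\[
\frac d{dt}(u_t,\phi)+\frac12\widehat E\le C_0,
\]
with $C_0$ independent of the motion. The function $(u_t,\phi)$ is bounded on $\R$, so averaging over long intervals gives $\inf_t\widehat E\le2C_0$. Since $\mathscr E$ is constant and $\mathscr E\le2\widehat E+C$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
Proposition \ref{p:AC} and Theorem \ref{t:abs}, with $X=\cW_R$, give $\mathbf A_R$.

Testing the stationary equation with $u$ gives $2\widehat E\le C(1+\|u\|_2)\|u\|_1$. By \eqref{coer}, the equilibria form a bounded set. Together with Theorem \ref{t:UC} or Lemma \ref{l:poh}, this shows that all undamped motions lie in a single set $\cW_{R_1}$.

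The limit set of any point is compact and invariant, by Proposition \ref{p:AC}, and $\mathscr E$ is constant on it. By \eqref{energy}, each trajectory in it has $d\,g(u_t)u_t=0$, and so is an undamped motion. Thus every limit set lies in $\cW_{R_1}$, and Theorem \ref{t:abs} with $X=\cH$ gives $\mathbf A$.

Under (L1)--(L4), any trajectory with constant energy is stationary by Theorem \ref{t:UC}. The system is therefore gradient.
\end{proof}

\section{Regularity and Finite Dimensionality of the Attractor}\label{s:QS}

Let $K$ be compact and invariant, and choose $R$ with $K\subset\cW_{R-1}$. The proof in \cite{GLW} begins with convergence to equilibria as $t\to-\infty$, which requires $(UC)$. We use only the compactness of the set of velocities. This idea appears in \cite{CL07} and, for a non-gradient system, in \cite{CLW}.

\subsection{Quasistability Estimate}

\begin{lemma}\label{l:crit}
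For each $\epsilon>0$ there are a neighborhood $K_\epsilon\subset\cW_R$ of $K$ and a constant $C_\epsilon$ with the following property. If two strong solutions stay in $K_\epsilon$ on an interval $J$ of length at most $1$, then their difference satisfies
\[
\Big|\int_s^t(\cF,z_t)\Big|\le\epsilon N_J+C_\epsilon\,\lot_J,\qquad s,t\in J .
\]
\end{lemma}

\begin{proof}
Let $\sigma=u+w$. Then
\[
\cF=\tfrac12[v(u)+v(w),z]+\tfrac12[v(\sigma,z),\sigma]+[F_0,z].
\]
The symmetry in (P1) gives the known decomposition $(\cF,z_t)=\frac d{dt}Q-\frac12P$ (see \cite{CL}), where
\begin{align*}
Q&=\tfrac14(v(u)+v(w),[z,z])-\tfrac14\|\Delta v(\sigma,z)\|^2+\tfrac12([F_0,z],z),\\
P&=(u_t,[u,v(z)])+(w_t,[w,v(z)])+(u_t+w_t,[z,v(\sigma,z)]).
\end{align*}
By (P1), $|Q|\le C_R|z|_*^2$. By \eqref{airy}, each of the three brackets in $P$ has $L_2$ norm at most $C_R\|z\|_2^2$ and $L_1$ norm at most $C_R\|z\|_2|z|_*$.

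Let $\delta>0$. Since $K$ is compact, the velocity of every state in a small neighborhood of $K$ splits into a function bounded pointwise by $C_\delta$ and a function of $L_2$ norm at most $\delta$. Hence
\[
|P|\le C_R\delta\|z\|_2^2+C_RC_\delta\|z\|_2|z|_* .
\]
Taking $\delta$ small proves the lemma.
\end{proof}

\begin{proposition}\label{p:QS}
Under the hypotheses of Theorem \ref{t:R}, the estimates \eqref{quasi} hold on $K$.
\end{proposition}

\begin{proof}
First consider strong solutions that stay in $K_\epsilon$ on $J=[0,T]$, where $T\le1$. After adjusting $\epsilon$, Lemmas \ref{l:en} and \ref{l:crit} give
\begin{equation}\label{almost}
|E_z(t)-E_z(s)+D_s^t|\le\epsilon N_J+C_\epsilon\,\lot_J,\qquad0\le s\le t\le T .
\end{equation}
For $\epsilon\le1/2$ it follows that
\begin{equation}\label{sup}
N_J\le2E_z(0)+C_\epsilon\,\lot_J .
\end{equation}

Now take $T=1$ and put $D=D_0^1$. Since $g'\ge m$, we have $\int_J\int_\omega|z_t|^2\le D/(m\alpha_0)$. The upper bound on $g'$ gives, for $\xi=|z|+|\nabla z|$,
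\[
|\cG|\,\xi\le\cG z_t+Md\,\big[1+u_tg(u_t)+w_tg(w_t)\big]^\gamma\xi^2 .
\]
By H\"older's inequality, \eqref{energy} and $r\ge2/(1-\gamma)$, the integral of the last term is at most $C_R\,\lot_J$. So Lemma \ref{l:rec} yields
\[
\int_0^1E_z\le C_1D+\epsilon N_J+C_\epsilon\,\lot_J,
\]
with $C_1$ independent of $\epsilon$.

We use \eqref{almost} twice: averaged over $s$ with $t=1$, and with $(s,t)=(0,1)$. This gives
\[
E_z(1)\le C_1D+2\epsilon N_J+C_\epsilon\,\lot_J,\qquad D\le E_z(0)-E_z(1)+\epsilon N_J+C_\epsilon\,\lot_J .
\]
Combining these with \eqref{sup}, we find
\[
(1+C_1)E_z(1)\le\big(C_1+2(C_1+2)\epsilon\big)E_z(0)+C_\epsilon\,\lot_J .
\]
Fix $\epsilon<1/(2C_1+4)$. Then, for some $\theta_0<1$,
\begin{equation}\label{contract}
E_z(1)\le\theta_0E_z(0)+C\,\lot_{[0,1]} .
\end{equation}

Trajectories in $K$ are uniform limits on $[0,1]$ of strong solutions, which eventually stay in $K_\epsilon$. So \eqref{sup} and \eqref{contract} hold on $K$. Iterating them gives the second estimate in \eqref{quasi}.

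For the first estimate, use the interpolation inequality
\begin{equation}\label{interp}
|z|_*^2\le\delta\|z\|_2^2+C_\delta\|z\|^2
\end{equation}
together with $\sup_J\|z\|^2\le4E_z(0)+4T^2N_J$. For small fixed $T$, \eqref{sup} then gives $N_J\le CE_z(0)$, and we iterate this bound.
\end{proof}

\subsection{Proof of Theorem \ref{t:R}}

Finite fractal dimension follows from Proposition \ref{p:QS} and Theorem \ref{t:FD}.

Every point of $K$ lies on a complete trajectory $u$ in $K$. Apply \eqref{quasi} to $z(t)=u(t+h)-u(t)$, and let the initial time tend to $-\infty$. With \eqref{interp}, this gives
\[
\sup_\R E_z\le C\sup_\R\|z\|^2\le Ch^2 .
\]
Hence $\|u_t\|_2+\|u_{tt}\|\le C$ for almost every $t$, with $C$ depending only on $K$. In particular $g(u_t)$ is bounded, and
\[
\Delta^2u=f_V(u)+p-u_{tt}-d\,g(u_t)
\]
is bounded in $L_2(\Omega)$. In case (F), the boundary datum $\beta u^3$ is bounded in $H^{3/2}(\Gamma_1)$. Elliptic regularity gives $\|u\|_4\le C$ for almost every $t$. By continuity in $\cH$ and weak lower semicontinuity, the bound $\|u\|_4+\|u_t\|_2\le C$ holds for every $t$.\qed

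\end{document}
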